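\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Minimax Regret of Stateful Posted Pricing\\ via Multiscale Chasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study posted pricing for dynamic resource allocation with capacity constraints (DRACC), where $T$ users face at most $W$ active resources of capacity at most $C$, and the seller competes with a collection $\Gamma$ of stateful policies.
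Emek, Lavi, Niazadeh, and Shi obtained regret of order $T^{3/4}$ for $k_t$-demand valuations and $T^{1-1/(2CW+2)}$ for arbitrary ones.
We determine the minimax regret in both cases, for all fixed $C$ and $W$.
It is $\Theta(\sqrt{T\log|\Gamma|})$ for $k_t$-demand, and more generally gross substitutes, valuations.
It is $\Theta(T^{1-1/W}\log^{1/W}|\Gamma|)$ for arbitrary valuations and $W\ge2$, and budget-additive users already force this rate.
The upper bounds come from an experts algorithm that earns negative regret when its weights move, which pays for the resulting changes of state.
We also show that, uniformly in the parameters, the natural bound $O(\sqrt{CW\,T\log|\Gamma|})$ is false, even for unit-demand users.
\end{abstract}

\section{Introduction}

With unlimited supply, online learning yields posted price mechanisms of small regret against adversarial buyers \citep{KL03,BH05}.
Limited supply adds a difficulty.
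A pricing policy now has a state, namely its inventory, and a seller who wishes to adopt a successful policy may no longer own the units that this policy is about to sell.

\citet{ELNS} captured this difficulty in the DRACC problem, where resources of capacity at most $C$ come and go, at most $W$ at a time.
Their mechanism selects a target among the policies in $\Gamma$ by an algorithm for experts with switching costs \citep{KV05}, and a \emph{chasing oracle} imitates the target from the seller's actual inventory.
Write $\Lambda=\log_2|\Gamma|$.
Over $T$ rounds, their regret is
\[
O\big((CW)^{1/4}\,T^{3/4}\sqrt{\Lambda}\big)
\qquad\text{and}\qquad
O\big(T^{1-\frac{1}{2CW+2}}\sqrt{\Lambda}\big)
\]
for $k_t$-demand and arbitrary valuations, respectively.\footnote{These are their Theorems 3.9 and 3.10. All numbers refer to the arXiv version.}
To our knowledge, neither bound has been improved since.

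\paragraph{Our contributions and techniques.}
Our main result identifies the optimal rates (Theorems \ref{thm:general}, \ref{thm:subst}, and \ref{thm:lower}).
\begin{quote}\em
Fix $C$ and $W$. The minimax regret of DRACC is $\Theta(\sqrt{T\Lambda})$ for $k_t$-demand and for gross substitutes valuations. For arbitrary valuations and $W\ge2$, it is $\Theta(T^{1-1/W}\Lambda^{1/W})$.
\end{quote}
In particular, the exponent does not depend on the capacities, and it jumps from $1/2$ to $1-1/W$ between gross substitutes and submodular valuations.

The earlier reduction charges every switch the cost $\sigma(T)$ of chasing for the entire horizon, which leads to regret $\sqrt{\sigma(T)\,T\Lambda}$.
A chase that lasts $L$ rounds costs only $\sigma(L)$, but a learner that switches often has many short chases.
We add a convex term to the objective of exponential weights that pushes further toward a policy whose weight has recently risen.
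This earns negative regret, quadratic in the movement of the weights at each time scale (Lemma \ref{lem:ledger}).
The outcome is a stronger reduction for general dynamic deterministic Markov decision processes, or Dd-MDPs (Theorem \ref{thm:chain}).
\begin{quote}\em
If every policy can be chased for $L$ rounds at cost $O(L^\alpha)$, where $1/2<\alpha<1$, then regret $O(T^\alpha\Lambda^{1-\alpha})$ is achievable.
\end{quote}
For $k_t$-demand valuations $\alpha=1/2$, and this reduction would lose a factor of $\log T$.
A more direct use of the same lemma gives regret $18\sqrt{CW\ell\,T\Lambda}$, where
\begin{equation}\label{eq:ell}
\ell=\min\Big\{CW,\ 1+\ln\frac{T}{CW\Lambda}\Big\}.
\end{equation}
We prove a lower bound of $\Omega(\sqrt{CW\,T\Lambda})$, and one might expect $\ell$ to be an artifact.
It is not: for $C=1$ our upper bound is optimal up to a constant factor whenever $W/\ln W\ge\ln T$, and up to $O(\sqrt{\log W})$ for all $W\geq2$.
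For general $C$ we leave a gap of at most $O(\sqrt{\ell})$.
For arbitrary valuations we do not determine how the leading constant depends on $C$ and $W$.

\paragraph{Additional related work and discussion.}
\citet{CDKN17} reduced online scheduling to experts with switching costs, and \citet{Xu26} recently showed that a reduction of this kind is tight for linear control.
In both works the price of a switch does not depend on how long the new policy is followed.
We exploit exactly this dependence.

Several of our ingredients are borrowed.
The chasing oracle, including its random refusals to sell, is due to \citet{ELNS}; we sharpen its analysis and change how often it refuses.
We sample policies with the shrinking dartboard of \citet{GVW10}.
Paying for movement out of a learner's gains, on all dyadic time scales, is an idea of \citet{DM19}, who build on \citet{KP11}; their switching cost is a fixed constant.
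A multiscale adversary was used by \citet{DDKP14} for bandits with switching costs, and concatenating independent games is a standard source of the dependence on $\Lambda$ \citep[see, e.g.,][]{AT18}.

\section{Model and Definitions}\label{sec:model}

\paragraph{The DRACC problem.}
In round $t\in[T]$, a set $A_t$ of at most $W$ resources is active.
Each resource is active during an interval of rounds and arrives with at most $C$ units.
The seller learns its capacity when it arrives, and learns of its departure only when it has left.
She posts prices $p_t\in(0,1]^{A_t}$, which must equal $1$ on exhausted resources.
User $t$ has a valuation $v_t:2^{A_t}\to[0,1)$ with $v_t(\emptyset)=0$.
He buys one unit of each resource in the set $\hat A_t(p_t)$ that maximizes $v_t(A)-\sum_{i\in A}p_t(i)$, and then $v_t$ is revealed.
Ties are broken by the lexicographic order of indicator vectors.
Note that each payment is below $1$ and that a resource priced at $1$ is never sold.

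\paragraph{Policies and regret.}
A policy $\gamma$ maps an inventory vector, indexed by the active resources, to feasible prices.
Running $\gamma$ from round $1$ produces inventories $\lambda^\gamma_t$, prices $p^\gamma_t$, and revenues $F_t(\gamma)$.
The regret of a mechanism is $\max_{\gamma\in\Gamma}\sum_tF_t(\gamma)$ minus its expected revenue.
The minimax regret is that of the best mechanism for the worst collection $\Gamma$ of a given size.
Throughout, $|\Gamma|\ge2$, and for DRACC we assume $T\ge2CW\Lambda$.

The adversary is oblivious, that is, the instance is fixed before play.
\citet{ELNS} describe their adversary as adaptive, but the switching cost bound that they invoke concerns oblivious adversaries, and this restriction is necessary (Proposition \ref{prop:adaptive}).

\paragraph{Classes of valuations.}
A valuation is \emph{$k_t$-demand} if the value of a set is the sum of its $k_t$ largest item values, and \emph{unit-demand} if $k_t=1$.
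It is \emph{budget-additive} if $v_t(A)=\min\{b,\sum_{i\in A}w_i\}$ with $b,w_i\ge0$; such valuations are submodular.
We call $v_t$ \emph{non-expanding} if
\begin{equation}\label{eq:nonexp}
|\hat A_t(p')\setminus\hat A_t(p)|\le|\hat A_t(p)\cap B|
\end{equation}
whenever $p'$ is obtained from $p$ by raising the prices on a set $B$ to $1$.
This is the class of \citet[Remark 3.5]{ELNS}, who note that it contains the $k_t$-demand, OXS, and single-minded valuations.

The class also contains the gross substitutes valuations.
For these, when demand is unique, withdrawing resources keeps the remaining demanded resources in demand \citep{KC82} and does not increase the number demanded \citep{HM05}.
The two facts give \eqref{eq:nonexp}, and our tie-breaking rule amounts to an infinitesimal price perturbation that makes demand unique.

Finally, every valuation is non-expanding when $W\le2$.
If $\hat A_t(p)\cap B=\emptyset$ then the demand does not change, and otherwise $|\hat A_t(p')|\le|A_t\setminus B|\le1$.

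\paragraph{Dd-MDPs.}
In a Dd-MDP, the decision maker in state $s_t$ picks a feasible action $x_t$, earns $f_t(s_t,x_t)\in[0,1]$, moves to $g_t(s_t,x_t)$, and then observes the functions $f_t$ and $g_t$.
Policies map states to feasible actions, and $F_t(\gamma)$ and the regret are defined as above, from a common initial state.
DRACC is the special case where states are inventories and actions are price vectors.

\section{Dynamic Posted Pricing via Multiscale Chasing}

We first refine the chasability condition and verify it for DRACC.
We then present the experts algorithm and use it in two ways.

\subsection{Chasability Profiles}

\begin{definition}
A Dd-MDP has \emph{chasability profile} $\sigma:\mathbb N\to(0,\infty)$ if it admits an online randomized oracle with the following property.
The oracle is started in any round and any state, with a target $\gamma\in\Gamma$ and a horizon $L$.
If it is run for any fixed number $L'\le L$ of rounds, then its expected reward is at least the sum of $F_t(\gamma)$ over these rounds minus $\sigma(L)$.
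\end{definition}

The $\sigma$-chasable instances of \citet{ELNS} are those with a constant profile.

\subsubsection*{\emph{Relation to the DRACC Problem}}
Fix a target $\gamma$ and let $\lambda_t$ be the seller's inventory.
The \emph{deficit} of resource $i$ is $d_t(i)=(\lambda^\gamma_t(i)-\lambda_t(i))_+$.
Let $B_t=\{i\in A_t:d_t(i)>0\}$ and $\phi_t=\sum_id_t(i)\le CW$.
A round is \emph{missing} if $\gamma$ sells a resource of $B_t$ in it.
We use two price vectors.
The seller is \emph{closed} if she prices everything at $1$.
She is \emph{open} if she prices $B_t$ at $1$ and agrees with $p^\gamma_t$ elsewhere.
Both choices are feasible, since an exhausted resource outside $B_t$ is also exhausted for $\gamma$.

\begin{lemma}\label{lem:deficit}
Let $\gamma$ sell $S$ and let the seller, open or closed, sell $\hat S$ in round $t$.
\begin{enumerate}
\item[(i)] The deficit of $i\in B_t$ drops by $1_{i\in S}$, and that of $i\notin B_t$ becomes at most $1_{i\in\hat S\setminus S}$.
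\item[(ii)] If the round is not missing, then no deficit grows, and an open seller earns $F_t(\gamma)$.
\item[(iii)] If the round is missing and the seller is closed, then $\phi_{t+1}\le\phi_t-1$. If $v_t$ is non-expanding, then $\phi_{t+1}\le\phi_t$ in all cases.
\end{enumerate}
\end{lemma}
\begin{proof}
Arriving resources have no deficit and departures only remove deficits, so we may ignore both.
Part (i) holds because $\hat S\cap B_t=\emptyset$.
Raising prices outside $S$ does not change the user's choice, so in (ii) an open seller has $\hat S=S$, while a closed seller has $\hat S=\emptyset$.
By (i), $\phi_{t+1}-\phi_t\le|\hat S\setminus S|-|S\cap B_t|$, which together with \eqref{eq:nonexp} gives (iii).
\end{proof}

\begin{theorem}\label{thm:profile}
DRACC with arbitrary valuations has chasability profile $\sigma(L)=4(CW)^{1/W}L^{1-1/W}$.
\end{theorem}
\begin{proof}
Let $\epsilon=(CW/L)^{1/W}$, so that $\sigma(L)=4\epsilon L$.
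The claim is trivial if $\epsilon>1/2$.
Otherwise, the oracle is closed with probability $\epsilon$ and open with probability $1-\epsilon$, independently in each round.
By Lemma \ref{lem:deficit}(ii), it loses at most $\epsilon L$ plus the expected number of missing rounds.

Let $V(b)=\sum_{i=W-b}^{W-1}\epsilon^{-i}$ for $0\le b\le W$.
Then $V$ is increasing, $V(W)\le2\epsilon^{1-W}$, and
\begin{equation}\label{eq:V}
V(b)=1+\epsilon V(b-1)+(1-\epsilon)V(W-1)\qquad(1\le b\le W).
\end{equation}
By Lemma \ref{lem:deficit}(i), the excess $X_t=\sum_i(d_t(i)-1)_+$ never increases.
Consider the potential
\[
\Psi_t=V(|B_t|)+(1+V(W))X_t ,
\]
which does not increase in a round that is not missing.
If $\gamma$ sells a resource of deficit at least $2$, then $X_t$ drops, and $\Psi_t$ drops by at least $1$.
In any other missing round, some resource leaves $B_t$.
Hence $|B_{t+1}|\le W-1$, and $|B_{t+1}|\le|B_t|-1$ if the oracle is closed.
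By \eqref{eq:V}, $\Psi_t$ then drops by at least $1$ in expectation.
The expected number of missing rounds is therefore at most the initial potential, which is at most $3CW\epsilon^{1-W}=3\epsilon L$.
\end{proof}

\subsection{Exponential Weights with a Ledger}

Fix a rate $\eta>0$ and coefficients $a_1,\dots,a_J\ge0$ with $\sum_ja_j\le1/4$.
A \emph{ledger} $z$ assigns numbers $z_1(\gamma),\dots,z_J(\gamma)\ge0$ to each policy.
Informally, $z_j(\gamma)$ is the part of $\gamma$'s weight whose chasing cost at level $j$ has been paid.
Let $\psi(x,y)=(x-y)_+^2/(2x)$, with $\psi(0,y)=0$.
For a distribution $q$ on $\Gamma$ and $R\in\mathbb R^\Gamma$, define
\[
G(q;R,z)=\eta\ip{R}{q}-\sum_\gamma q(\gamma)\ln q(\gamma)+\sum_\gamma\sum_{j=1}^Ja_j\,\psi\big(q(\gamma),z_j(\gamma)\big).
\]
The \emph{ledger algorithm} starts with $z^+_{0,j}(\gamma)=1/|\Gamma|$.
In round $t$, with $R_t=\sum_{s<t}F_s$, it does the following.
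\begin{enumerate}
\item Output the maximizer $\pi_t$ of $G(\,\cdot\,;R_t,z^+_{t-1})$.
\item \emph{Trim} the ledger: $z_{t,j}(\gamma)=\min\{z^+_{t-1,j}(\gamma),\pi_t(\gamma)\}$.
\item Observe $F_t$ and \emph{raise} the ledger to any $z_t^+$ with $z_{t,j}(\gamma)\le z^+_{t,j}(\gamma)\le\pi_t(\gamma)$.
\end{enumerate}
The rule for raising is left to the application.
Write $r_{t,j}(\gamma)=1-z_{t,j}(\gamma)/\pi_t(\gamma)$, define $r^+_{t,j}(\gamma)$ likewise from $z_t^+$, and let
\[
Q_t=\sum_\gamma\pi_t(\gamma)\sum_{j=1}^Ja_j\big(r_{t,j}(\gamma)^2-r^+_{t,j}(\gamma)^2\big).
\]

\begin{lemma}\label{lem:ledger}
For all rewards $F_t\in[0,1]^\Gamma$ and all raising rules,
\[
\max_{\gamma}\sum_tF_t(\gamma)-\sum_t\ip{F_t}{\pi_t}\le\frac{\ln|\Gamma|}{\eta}+\frac{\eta T}{4}-\frac1{4\eta}\sum_tQ_t .
\]
\end{lemma}
\begin{proof}
\emph{Concavity.}
On $(0,\infty)$, the map $x\mapsto\psi(x,y)$ has the continuous derivative $\frac12(1-y^2/x^2)_+$, and its second derivative lies in $[0,1/x]$.
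Hence $G+\frac34\sum_\gamma q(\gamma)\ln q(\gamma)$ is concave in $q$.
Because of the entropy term, the maximizer of $G$ has full support, and it is characterized by the first order condition.
Trimming changes neither the value nor the gradient of $G$ at $\pi_t$.
So $\pi_t$ also maximizes $G(\,\cdot\,;R_t,z_t)$, with the same maximum, which we denote by $\Phi_t$.
The concavity statement now gives, for every distribution $q$,
\begin{equation}\label{eq:concave}
G(q;R_t,z_t)\le\Phi_t-\tfrac34\KL(q\|\pi_t).
\end{equation}

\emph{Raising one entry.}
Let $0\le y\le y^+\le\pi$ be numbers with $\pi>0$, and let $x\ge0$.
Put $r=1-y/\pi$, $r^+=1-y^+/\pi$, and $s=(1-x/\pi)_+$.
For $0<u\le\pi$ we have $(1-u/x)_+\ge(1-u/\pi-s)_+$, as one checks separately for $x\ge\pi$ and $x<\pi$.
Therefore
\[
\psi(x,y)-\psi(x,y^+)=\int_y^{y^+}\Big(1-\frac ux\Big)_+du\ \ge\ \pi\int_{r^+}^{r}(v-s)_+\,dv\ \ge\ \frac\pi4\big(r^2-(r^+)^2\big)-\frac{\pi s^2}2 .
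\]
The last step holds because $v/2-(v-s)_+$ is positive only on $(0,2s)$, where its integral is $s^2/2$.
Moreover, $\pi s^2/2\le x\ln(x/\pi)-x+\pi$, since $(1-s)\ln(1-s)+s\ge s^2/2$.
Summing over $\gamma$ and $j$, with $x=q(\gamma)$ and $\pi=\pi_t(\gamma)$, yields
\begin{equation}\label{eq:raise}
G(q;R_t,z_t^+)\le G(q;R_t,z_t)-\tfrac14Q_t+\tfrac14\KL(q\|\pi_t).
\end{equation}

\emph{Telescoping.}
Let $\TV$ be the total variation distance between $q$ and $\pi_t$.
Then $\ip{F_t}{q-\pi_t}\le\TV$, and $\KL(q\|\pi_t)\ge2\TV^2$ by Pinsker's inequality.
By \eqref{eq:concave} and \eqref{eq:raise},
\[
G(q;R_{t+1},z_t^+)\le\Phi_t+\eta\ip{F_t}{\pi_t}-\tfrac14Q_t+\eta\TV-\TV^2 .
\]
Thus $\Phi_{t+1}\le\Phi_t+\eta\ip{F_t}{\pi_t}-Q_t/4+\eta^2/4$.
The uniform distribution satisfies the first order condition in round $1$, so $\Phi_1=\ln|\Gamma|$.
Since $\psi\ge0$, we also have $\Phi_{T+1}\ge\eta\max_\gamma R_{T+1}(\gamma)$.
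Summing over $t$ proves the lemma.
\end{proof}

\paragraph{Sampling.}
The \emph{dartboard} of round $t$ is $\mathcal D_t=\{(\gamma,u):0<u\le\pi_t(\gamma)\}$.
A \emph{dartboard step} takes a uniform point of $\mathcal D_t$ and keeps it if it lies in $\mathcal D_{t+1}$.
Otherwise it replaces the point by a uniform point of $\mathcal D_{t+1}\setminus\mathcal D_t$, and we say that a \emph{switch} occurs in round $t+1$.
The result is uniform in $\mathcal D_{t+1}$.

\subsection{Combining the Scales: A Reduction for General Dd-MDPs}

\begin{theorem}\label{thm:chain}
Consider a Dd-MDP with chasability profile $\sigma$ and an integer $0\le J\le\log_2T$.
There is an algorithm whose regret is at most
\[
(1+4\Sigma)\sqrt{T\ln|\Gamma|}+\frac{2T\sigma(2^J)}{2^J},
\qquad\text{where}\quad
\Sigma=\sum_{j=0}^{J-1}\frac{\sigma(2^j)}{2^{j/2}} .
\]
\end{theorem}
\begin{proof}
A \emph{$j$-block} is an interval of rounds $(k2^j,(k+1)2^j]$ with $k\in\mathbb Z$, truncated at $T$.
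For $j\le J$ there are at most $2T/2^j$ of them.
Run the ledger algorithm with $a_j=\sigma(2^{j-1})2^{-(j-1)/2}/(4\Sigma)$.
In the last round $t$ of each $j$-block, raise $z_{t,j}$ to $\pi_t$, and make no other raises.
Draw a uniform point of $\mathcal D_1$, update it by dartboard steps, and let the target $\gamma_t$ be its first coordinate.

Start a new run of the oracle in round $1$, whenever a switch occurs, and whenever the previous run has reached its horizon.
A run that starts in round $t$ has target $\gamma_t$ and horizon $2^j$, where $j\le J$ is maximal subject to $2^j\mid t-1$.
Thus, unless interrupted, it covers exactly one $j$-block.
The dartboard process is independent of the oracle's coins.
Conditioning on it, we see that the expected reward is at least $\sum_t\ip{F_t}{\pi_t}$ minus the expected sum, over the runs, of $\sigma$ at their horizons.

At most $2T/2^J$ runs have horizon $2^J$.
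For $1\le j\le J$, a run of horizon $2^{j-1}$ can start only at the beginning of the second half of a $j$-block $I$.
The run that is active in the first round of $I$ is scheduled to cover all of $I$, because dyadic blocks are nested.
So a run of horizon $2^{j-1}$ starts in $I$ only if a switch occurs in $I$ after its first round.

Let $t$ be the last round of $I$.
Until then, level $j$ of the ledger is only trimmed within $I$, so $z_{t,j}\le\pi_s$ for all $s\in I$.
A point $(\gamma,u)$ with $u\le z_{t,j}(\gamma)$ therefore survives throughout $I$.
Hence such a switch has probability at most $P_I=\sum_\gamma\pi_t(\gamma)r_{t,j}(\gamma)$.
By Jensen's inequality, level $j$ contributes at least $a_jP_I^2$ to $Q_t$.
The net cost of $I$ in Lemma \ref{lem:ledger} is thus at most
\[
\sigma(2^{j-1})P_I-\frac{a_j}{4\eta}P_I^2\le\frac{\eta\,\sigma(2^{j-1})^2}{a_j}.
\]
Summing over all blocks of all levels gives at most $4\eta T\Sigma^2$.
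The regret is therefore at most $\ln|\Gamma|/\eta+\eta T(\frac14+4\Sigma^2)+2T\sigma(2^J)/2^J$, and optimizing $\eta$ completes the proof.
\end{proof}

Suppose that $\sigma(L)=ML^\alpha$ with $\alpha\in(1/2,1)$ and that $\Lambda\le T$.
Take $J=\lfloor\log_2(T/\Lambda)\rfloor$.
The sum $\Sigma$ is geometric, and the regret is
\begin{equation}\label{eq:power}
O\Big(\sqrt{T\Lambda}+\frac{M}{2\alpha-1}\,T^\alpha\Lambda^{1-\alpha}\Big).
\end{equation}

\subsubsection*{\emph{Relation to the DRACC Problem (continued)}}
For $W\ge3$, Theorem \ref{thm:profile} gives $\alpha=1-1/W\ge2/3$ and $M=O(C^{1/W})$.
Substituting in \eqref{eq:power} proves our first bound for DRACC.

\begin{theorem}\label{thm:general}
For $W\ge3$ and arbitrary valuations, there is a posted price mechanism with regret $O\big(C^{1/W}\,T^{1-1/W}\Lambda^{1/W}\big)$, where the hidden constant is absolute.
\end{theorem}

\subsection{Non-Expanding Valuations}

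We now index the ledger by deficits instead of time scales.
The next theorem covers arbitrary valuations when $W\le2$.

\begin{theorem}\label{thm:subst}
For non-expanding valuations, there is a posted price mechanism with regret at most $18\sqrt{CW\ell\,T\Lambda}$, where $\ell\le CW$ is given by \eqref{eq:ell}.
\end{theorem}
\begin{proof}
Let $D=CW$, $\eta=\sqrt{\Lambda/(D\ell T)}$, and $\theta=16D\eta$.
Run the ledger algorithm with $J=D$ and $a_k=1/(4D)$.
The mechanism holds a target $\gamma_t$ and a counter $K_t\in\{0,\dots,D\}$, and maintains the invariants
\begin{equation}\label{eq:inv}
\gamma_t\sim\pi_t,\qquad
\Pr[\gamma_t=\gamma,\ K_t<k]=z_{t,k}(\gamma)\quad(1\le k\le D),\qquad
\phi_t\le K_t,
\end{equation}
where $\phi_t$ is the total deficit with respect to $\gamma_t$.
Initially $\gamma_1$ is uniform and $K_1=0$, so \eqref{eq:inv} holds.
In round $t$, if $\gamma_t=\gamma$ and $K_t=k$, the mechanism acts as follows.
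\begin{enumerate}
\item If $k\ge1$, be closed with probability $\epsilon_k=\min\{1,\theta/r_{t,k}(\gamma)\}$ and open otherwise. If $k=0$, be open.
\item Set $K_t^+=k-1$ if the round was missing and the mechanism was closed, and $K_t^+=k$ otherwise.
\item Raise the ledger to $z^+_{t,j}(\gamma')=\Pr[\gamma_t=\gamma',\ K_t^+<j]$ for all $j$ and $\gamma'$, and compute $\pi_{t+1}$.
\item Draw $u$ uniformly from $\big(z^+_{t,K_t^+}(\gamma),\,z^+_{t,K_t^++1}(\gamma)\big]$, where $z^+_{t,0}=0$ and $z^+_{t,D+1}=\pi_t$. Apply a dartboard step to $(\gamma,u)$ to obtain $\gamma_{t+1}$. Set $K_{t+1}=D$ after a switch, and $K_{t+1}=K_t^+$ otherwise.
\end{enumerate}
The probabilities in step 3 are over the mechanism's own coins.
They are determined by the input seen so far, and they form a legal raise because $K_t^+\le K_t$.
In step 4 the point $(\gamma_t,u)$ is uniform in $\mathcal D_t$, so $\gamma_{t+1}\sim\pi_{t+1}$.
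For $k\le D$, the event $\{\gamma_{t+1}=\gamma,\ K_{t+1}<k\}$ occurs exactly when $\gamma_t=\gamma$ and $u\le\min\{z^+_{t,k}(\gamma),\pi_{t+1}(\gamma)\}=z_{t+1,k}(\gamma)$.
Lemma \ref{lem:deficit}(iii) gives $\phi_{t+1}\le K_{t+1}$.
Hence \eqref{eq:inv} is preserved.

Fix $t$ and condition on $\gamma_t=\gamma$.
Write $r_k=r_{t,k}(\gamma)$, which is the probability that $K_t\ge k$, and set $r_{D+1}=0$.
Let $\mu_k$ be the probability that $K_t=k$ and the round is missing.
Then $\mu_0=0$ and $r_k^+=r_k-\epsilon_k\mu_k$.
By Lemma \ref{lem:deficit}(ii), the expected loss relative to $F_t(\gamma)$ is at most
\begin{equation}\label{eq:loss}
\sum_{k=1}^D\epsilon_k(r_k-r_{k+1})+\sum_{k=1}^D(1-\epsilon_k)\mu_k .
\end{equation}
Since either $\epsilon_k=1$ or $r_k\epsilon_k=\theta$, we have
\[
(1-\epsilon_k)\mu_k\le\frac{r_k\epsilon_k\mu_k}{\theta}\le\frac{a_k}{4\eta}\big(r_k^2-(r_k^+)^2\big).
\]
So the second sum in \eqref{eq:loss}, averaged over $\gamma\sim\pi_t$, is at most $Q_t/(4\eta)$.

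Each term of the first sum is at most $\theta$.
That sum is also at most
\[
\int_0^1\min\{1,\theta/r\}\,dr\le\theta\big(1+(\ln(1/\theta))_+\big).
\]
Since $\ell\le T/(D\Lambda)$, we have $1/\theta\le T/(D\Lambda)$, so the first sum is at most $\theta\ell$.
By Lemma \ref{lem:ledger}, the regret is at most $\Lambda/\eta+\eta T/4+\theta\ell T\le18\sqrt{D\ell T\Lambda}$.
\end{proof}

\begin{remark}
Step 3 tracks the joint law of the target, counter, and inventory, which has at most $|\Gamma|(CW+1)(C+1)^W$ atoms.
Theorem \ref{thm:chain} needs no such computation.
Applied to the profile $O(\sqrt{CWL})$, which follows from the proof of \citet[Theorem 3.4]{ELNS}, it gives the slightly weaker bound $O(\sqrt{CW\,T\Lambda}\log T)$.
\end{remark}

\subsection{Optimality}

The following bounds, proved in Appendix \ref{app:lower}, apply to all posted price mechanisms, whether or not they chase policies.

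\begin{theorem}\label{thm:lower}
The minimax regret of DRACC is at least
\begin{enumerate}
\item[(a)] $\Omega(\sqrt{CW\,T\Lambda})$, already for unit-demand valuations;
\item[(b)] $c_W\,T^{1-1/W}\Lambda^{1/W}$ for $W\ge2$, already for budget-additive valuations and $C=1$, where $c_W>0$ depends only on $W$;
\item[(c)] $\Omega(\sqrt{W\ell'\,T\Lambda})$ for $W\ge2$, already for unit-demand valuations and $C=1$, where
\[
\ell'=\min\Big\{\frac{W}{\ln W},\ \ln\frac{T}{W\Lambda}\Big\}.
\]
\end{enumerate}
\end{theorem}

For fixed $C$ and $W$, part (a) matches Theorem \ref{thm:subst}.
Part (b) matches Theorem \ref{thm:general} for $W\ge3$ and Theorem \ref{thm:subst} for $W=2$.

\section{Applications}

\paragraph{Matching over dynamic bipartite graphs.}
This problem is DRACC with $C=1$ and unit-demand users, and the previous bound was $O(W^{1/4}T^{3/4}\sqrt\Lambda)$.
Theorems \ref{thm:subst} and \ref{thm:lower}(c) give the following.

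\begin{corollary}
For $W\ge2$, the minimax regret of matching over dynamic bipartite graphs is $\Theta\big(\sqrt{W\,T\Lambda\ln(T/(W\Lambda))}\big)$ if $W/\ln W\ge\ln(T/(W\Lambda))$.
Otherwise, it lies between $\Omega\big(W\sqrt{T\Lambda/\ln W}\big)$ and $O\big(W\sqrt{T\Lambda}\big)$.
\end{corollary}

\paragraph{Online job scheduling.}
Here \citet[Section 4.1]{ELNS} give an oracle that loses at most $2CW$, and deduce regret $O(\sqrt{CW\,T\Lambda})$.
Theorem \ref{thm:chain} recovers this bound from the profile $\min\{L,2CW\}$.
Theorem \ref{thm:lower}(c) shows that the bound does not extend to matching.

\begin{thebibliography}{99}
\bibitem[Altschuler and Talwar(2018)]{AT18} J.~Altschuler and K.~Talwar. Online learning over a finite action set with limited switching. In \emph{COLT}, 2018.
\bibitem[Blum and Hartline(2005)]{BH05} A.~Blum and J.~Hartline. Near-optimal online auctions. In \emph{SODA}, 2005.
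\bibitem[Chawla et~al.(2017)]{CDKN17} S.~Chawla, N.~Devanur, J.~Kulkarni, and R.~Niazadeh. Truth and regret in online scheduling. In \emph{EC}, 2017.
\bibitem[Daniely and Mansour(2019)]{DM19} A.~Daniely and Y.~Mansour. Competitive ratio versus regret minimization: achieving the best of both worlds. In \emph{ALT}, 2019.
\bibitem[Dekel et~al.(2014)]{DDKP14} O.~Dekel, J.~Ding, T.~Koren, and Y.~Peres. Bandits with switching costs: $T^{2/3}$ regret. In \emph{STOC}, 2014.
\bibitem[Emek et~al.(2020)]{ELNS} Y.~Emek, R.~Lavi, R.~Niazadeh, and Y.~Shi. Stateful posted pricing with vanishing regret via dynamic deterministic Markov decision processes. In \emph{NeurIPS}, 2020; arXiv:2005.01869. Journal version in \emph{Mathematics of Operations Research}, 2024.
\bibitem[Geulen et~al.(2010)]{GVW10} S.~Geulen, B.~V\"ocking, and M.~Winkler. Regret minimization for online buffering problems using the weighted majority algorithm. In \emph{COLT}, 2010.
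\bibitem[Hatfield and Milgrom(2005)]{HM05} J.~Hatfield and P.~Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4), 2005.
\bibitem[Kalai and Vempala(2005)]{KV05} A.~Kalai and S.~Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 71(3), 2005.
\bibitem[Kapralov and Panigrahy(2011)]{KP11} M.~Kapralov and R.~Panigrahy. Prediction strategies without loss. In \emph{NIPS}, 2011.
\bibitem[Kelso and Crawford(1982)]{KC82} A.~Kelso and V.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.
\bibitem[Kleinberg and Leighton(2003)]{KL03} R.~Kleinberg and T.~Leighton. The value of knowing a demand curve: bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.
\bibitem[Xu(2026)]{Xu26} Y.~Xu. Online control via counterfactual tracking. arXiv:2607.13029, 2026.
\end{thebibliography}

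\appendix

\section{Lower Bounds}\label{app:lower}

Let $T_0=\lfloor T/\Lambda\rfloor$.
A \emph{game} is a random instance of at most $T_0$ rounds together with two policies.
Suppose that, for every deterministic mechanism, the expected maximum of the two policies' revenues exceeds the mechanism's expected revenue by at least $R$.
Play $\lfloor\Lambda\rfloor$ independent copies of the game on disjoint resources, padding with users of value $0$.
Let $\Gamma$ contain the $2^{\lfloor\Lambda\rfloor}$ ways of choosing one of the two policies in each copy.
By Yao's principle, the minimax regret is at least $\lfloor\Lambda\rfloor R$.
It therefore suffices to construct one game for each part of Theorem \ref{thm:lower}.

Policies price exhausted resources at $1$.
Resource names come from a fixed finite set, and the name of an arriving resource records the round and the public history.
This lets a policy know the role of each active resource, and it reveals nothing about the current user or the future.
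A parameter $\xi>0$ makes the arguments independent of tie-breaking.
It changes the policies' revenues by $O(\xi T)$, which we ignore by taking $\xi$ small.

\subsection{Proof of Theorem \ref{thm:lower}(a)}
We repeat a variant of the instance of \citet[Theorem 3.11]{ELNS}.
Let $D=CW$.
The game has $N=\lfloor T_0/(2D)\rfloor\ge1$ epochs, each with $W$ new resources of capacity $C$ and $2D$ unit-demand users.
The first $D$ users value every resource at $1/4$.
According to a fair coin, the other $D$ users all value every resource at $1/2$, or all at $0$.

A unit earns at most $1/4$ if it is sold early, and at most $1/4$ in expectation if it is kept.
So a mechanism earns at most $ND/4$ in expectation.
The policy that posts $1/4-\xi$ earns $ND/4$.
The policy that posts $1/2-\xi$ earns $(N+Y)D/4$, where $Y$ is a sum of $N$ independent uniform signs.
Hence we may take $R=D\,\E[Y_+]/4=\Omega(D\sqrt N)=\Omega(\sqrt{DT_0})$.
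\qed

\subsection{Proof of Theorem \ref{thm:lower}(b)}
Let $H=\lfloor T_0/2\rfloor$.
If $H<3^W$, the claim follows from part (a), whose valuations are budget-additive.
Otherwise, let $k=W-1$, $\delta=H^{-1/W}\le1/3$, and $b_i=4^{i-k}/2$ for $0\le i\le k$.
All resources have one unit.
No user pays more than his budget, and we call the unpaid part of the budget the \emph{shortfall}.

\paragraph{The game.}
The first phase lasts $\nu$ rounds, where $\nu$ is uniform in $[H]$.
In each of them, two new resources arrive, and the user has budget $1/2$ and weight $1/2$ for each.
Both resources then leave, except in round $\nu$, where a uniformly random one of them survives.

The second phase lasts $H$ rounds and has resources in \emph{positions} $0,\dots,k$.
Initially the survivor is in position $k$, and positions $1,\dots,k-1$ hold new resources.
In each round a new resource arrives in position $0$.
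The user independently has type $j\in[k]$ with probability $\delta^j$, and type $0$ with the remaining probability, which is at least $1/2$.
A user of type $j$ has budget $b_j$, weight $b_j$ for position $j$, weight $(1+\xi)b_i$ for each position $i<j$, and weight $0$ elsewhere.
After the round, the resource in position $j$ leaves, and if $j\ge1$, the one in position $0$ takes its place.

In the first phase, each policy offers only its own one of the two resources, at price $(1-\xi)/2$.
In the second phase, both price position $i$ at $(1-\xi)b_i$.
If all positions are in stock, a user of type $j$ buys only position $j$, because $\xi b_j>2\xi\sum_{i<j}b_i$.
All positions then remain in stock.
So the policy that did not sell the survivor collects a $1-\xi$ fraction of every budget.
It remains to bound the mechanism's expected total shortfall from below.

\paragraph{The first phase.}
Let $N\subseteq[H]$ be the set of rounds in which the mechanism sells nothing if the first phase is still running.
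If $|N|\ge H/2$, the expected shortfall is at least $\frac12\E|N\cap[\nu]|\ge|N|^2/(4H)\ge H/16$, which suffices.
Otherwise, the survivor is exhausted with probability at least $1/4$, and we condition on this event.

\paragraph{The second phase.}
Call position $i$ \emph{blocked} if its price exceeds $b_i$, which is always the case when it is exhausted.
Let $x_i$ be the expected number of rounds in which it is blocked.
We have $(1+\xi)\sum_{i<j}b_i\le b_j/2$.
So if position $j$ is blocked, a user of type $j$ buys every unblocked position $i<j$ and pays at most $b_j/2$.
Considering types $0$ and $1$, the expected shortfall is at least $\frac{b_0}2(x_0+\delta x_1)$.

An exhausted position $i\ge1$ returns to stock only in a round of type $i$ in which position $0$ is blocked.
The expected number of such rounds is $\delta^ix_0$.
Since position $k$ starts exhausted,
\[
x_k\ge H(1-\delta^kx_0)=H-x_0/\delta .
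\]
For $1\le i<k$, position $i$ goes out of stock in every round of type $i+1$ in which $i+1$ is blocked and $i$ is not.
It goes out of stock at most once more than it returns, so
\[
\delta^{i+1}(x_{i+1}-x_i)\le1+\delta^ix_0 .
\]
Dividing by $\delta^{i+1}$ and summing over $i$ gives
\[
H\le x_1+\frac{kx_0}\delta+\sum_{i=2}^k\delta^{-i},
\qquad\text{where}\quad
\sum_{i=2}^k\delta^{-i}\le\tfrac32\delta H\le\frac H2 .
\]
Thus $x_0+\delta x_1\ge\delta H/(2k)$, and we may take $R=b_0H^{1-1/W}/(16k)$.
\qed

\subsection{Proof of Theorem \ref{thm:lower}(c)}
The idea is to pay out the same random signal $m$ times, with $m$ different delays.
Each payout is predictable, but too small to cover the cost of changing state at its time scale.

By part (a), we may assume that $\ell'$ exceeds a large absolute constant.
Let $m=\lfloor\ell'/10\rfloor$, $w=4\lfloor(W-1)/(4m)\rfloor$, and $\kappa=1/300$.
For $j\in[m]$, put
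\[
\rho_j=2^{-j}/200,\qquad \tau_j=w/\rho_j,\qquad L_j=w/\rho_j^2,
\]
and let $\rho=\sum_j\rho_j<1/200$.
Then $mw<W$, $w\ge W/(2m)\ge5\ln W$, and $L_m\le T_0/2$.
We measure prices and values in units of $1/8$.

\paragraph{The game.}
Let $\zeta_1,\dots,\zeta_{T_0}$ be independent standard Gaussians, where $\zeta_t$ is disclosed after round $t$.
For each $j$, split the rounds into blocks of length $L_j$.
Let $s_j(t)$ be the sign of the sum of the $\zeta$'s over the block that precedes the block of $t$, with $s_j(t)=0$ in the first block.

There are $m$ levels, each holding $w$ resources called \emph{tokens}.
All resources have one unit.
In each round a \emph{fresh} resource arrives, and a public fair coin declares it a \emph{choice} round or a \emph{cash} round.
After prices are posted, a \emph{level-$j$ user} appears with probability $\rho_j$, and a \emph{regular} user with probability $1-\rho$.
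A level-$j$ user is interested in a uniformly random token of level $j$.
After the round this token leaves, and the fresh resource takes its place.
After a regular user, the fresh resource leaves.
Users are unit-demand, with the following nonzero values, where $\beta=(1-4\rho)/(3(1-\rho))$.
\begin{center}
\begin{tabular}{l|l|l}
& regular user & level-$j$ user\\\hline
choice round & fresh: $3$ with probability $\beta$, else $1$ & fresh: $3+\xi$; token: $1$\\
cash round & fresh: $3$ & fresh: $3+\xi$; token: $6+\kappa s_j(t)$
\end{tabular}
\end{center}
Given the past, we define the \emph{excess} of a seller in round $t$ as her expected revenue in a choice round, plus her expected revenue in a cash round, minus $4$.
In the original units, her expected revenue is then $(4+\text{excess})/16$.

\paragraph{The policies.}
The first policy offers no tokens and prices the fresh resource at $1-\xi$ in choice rounds and $3-\xi$ in cash rounds.
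Its excess is $0$.
The second prices the fresh resource at $3-\xi$ and each token $3\xi$ below its value in the table.
Every level-$j$ user then buys his token, so all tokens stay in stock.
This policy earns $1-3\rho$ in a choice round and $3+3\rho+\kappa\sum_j\rho_js_j(t)$ in a cash round, so its excess is $\kappa\sum_j\rho_js_j(t)$.

Standard jointly Gaussian variables $X,Y$ with correlation $\varrho\ge0$ satisfy $\E[\mathrm{sgn}(X)1_{Y>0}]=\arcsin(\varrho)/\pi\ge\varrho/\pi$.
Selecting the second policy exactly when $\sum_t\zeta_t>0$ therefore yields an expected total excess of at least
\begin{equation}\label{eq:bench}
\kappa\sum_j\rho_j(T_0-L_j)\frac{\sqrt{L_j/T_0}}{\pi}\ge\frac{\kappa}{2\pi}\,m\sqrt{wT_0}.
\end{equation}

\paragraph{The mechanism in one round.}
Fix a deterministic mechanism and let $e_t$ be its excess.
Before the coin of round $t$ is tossed, consider the two prices that it would post for the fresh resource.
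Call the round \emph{closed} if one of them exceeds $3$.
Otherwise, call it \emph{low} if the choice price is at most $1$, and \emph{high} if not.
Let $Z$ be the number of closed rounds, and let $x_j=x_j(t)$ be the fraction of level-$j$ tokens in stock at the start of round $t$.

A \emph{restock} is the replacement of an exhausted token by an unsold resource, and a \emph{loss} is the replacement of a token that was in stock at the start of the round by a sold resource.
A restock at level $j$ has probability at most $\rho_j$ in a closed round, and is impossible in other rounds.
In a low round, a loss at level $j$ has probability at least $\rho_jx_j/2$.
Let $n_t$ be the conditional probability of a loss in round $t$.
There are at most $mw$ more losses than restocks, so
\begin{equation}\label{eq:losses}
\E\sum_tn_t\le mw+\rho\,\E Z .
\end{equation}

If the round is not closed, the cash revenue is at most $3+\sum_j\rho_j(3+\kappa s_j)x_j$.
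The choice revenue is at most $1$ in a low round.
In a high round, a level-$j$ user whose token is in stock pays more than $1$ in a choice round only if a loss occurs.
The choice revenue is then at most
\[
3\beta(1-\rho)+\sum_j\rho_j(3-2x_j)+4n_t=1-\rho-2\sum_j\rho_jx_j+4n_t .
\]
In a closed round, regular users contribute at most $3$ to the sum of the two revenues, and the other users at most $14\rho$.
Consequently,
\begin{equation}\label{eq:cases}
e_t\le
\begin{cases}
-1+14\rho&\text{in a closed round},\\
4\sum_j\rho_jx_j&\text{in a low round},\\
\sum_j\rho_j\big(\kappa s_jx_j-(1-x_j)\big)+4n_t&\text{in a high round}.
\end{cases}
\end{equation}

Define a queue length by $q_1=0$, and by $q_{t+1}=q_t+1$, $(q_t-\frac1{32})_+$, or $q_t$ according as round $t$ is closed, low, or high.
At most $32Z$ low rounds have $q_t>0$.
Define a bit $\chi_j(t)$ to be $1$ if $x_j(t)\ge3/4$, to be $0$ if $x_j(t)<1/4$ and $q_t=0$, and to be $\chi_j(t-1)$ otherwise.
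Note that $\chi_j(1)=1$.
We claim that
\begin{equation}\label{eq:round}
e_t\le\kappa\sum_j\rho_js_j(t)\chi_j(t)-\tfrac12\,1_{\text{closed}}+12n_t+\rho\,1_{\text{low},\,q_t>0}.
\end{equation}
For a closed round this follows from \eqref{eq:cases} and $15\rho\le1/2$.
For a high round it follows from $\kappa|x_j-\chi_j|\le1-x_j$.
In a low round, $\chi_j\le4x_j+1_{q_t>0}$ gives $4x_j\le\kappa s_j\chi_j+6x_j+1_{q_t>0}$, and we use $\sum_j\rho_jx_j\le2n_t$.

\paragraph{Gains require flips.}
Let $U_j$ be the number of \emph{up-flips} of $\chi_j$, from $0$ to $1$, so that $\chi_j$ flips at most $2U_j+1$ times in all.
For $t>L_j$, let $t'$ be the first round of the block of length $L_j$ that precedes the block of $t$.
The sign $s_j(t)$ has mean zero and is independent of $\chi_j(t')$.
Hence $\E[s_j(t)\chi_j(t)]\le\Pr[\chi_j(t)\ne\chi_j(t')]$.
Each flip lies between $t'$ and $t$ for at most $2L_j$ values of $t$.
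Since $\rho_jL_j=\tau_j$, we obtain
\begin{equation}\label{eq:gain}
\sum_j\rho_j\sum_t\E[s_j(t)\chi_j(t)]\le4\sum_j\tau_j\,\E U_j+4\tau_m .
\end{equation}

\paragraph{Flips require closed rounds.}
We show that
\begin{equation}\label{eq:flips}
\sum_j\tau_j\,\E U_j\le17\,\E Z .
\end{equation}
Call an up-flip of $\chi_j$ at time $t$ \emph{large} if $q_t\ge\tau_j/8$, and \emph{small} otherwise.
A maximal interval on which $q_t>0$ contains at most one up-flip of each level.
Since the $\tau_j$ double from one level to the next, the large up-flips in such an interval contribute at most $16\max q_t$ to $\sum_j\tau_jU_j$.
This maximum is at most the number of closed rounds that feed the interval.
So large up-flips contribute at most $16Z$ in total.

An \emph{excursion} of level $j$ begins when a restock raises $x_j$ to $1/4$, and lasts while $x_j\ge1/4$.
The expected number of excursions is at most $\rho_j\E Z$.
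Every up-flip lies in an excursion, and no excursion contains two.
During an excursion, $Y_t=\exp(wx_j(t)-2\rho_jq_t)$ is a supermartingale.
Indeed, its expected growth factor is at most $(1+(e-1)\rho_j)e^{-2\rho_j}\le1$ in a closed round, at most $1$ in a high round, and at most
\[
\Big(1-\big(1-\tfrac1e\big)\frac{\rho_j}8\Big)e^{\rho_j/16}\le1
\]
in a low round.
It starts at no more than $e^{w/4}$, and it is at least $e^{w/2}$ at a small up-flip.
By the maximal inequality, an excursion contains a small up-flip with conditional probability at most $e^{-w/4}$.
Small up-flips thus contribute at most $\sum_j\tau_j\rho_je^{-w/4}\E Z=mwe^{-w/4}\E Z\le\E Z$ in expectation, proving \eqref{eq:flips}.

\paragraph{Conclusion.}
Summing \eqref{eq:round} and using \eqref{eq:losses}, \eqref{eq:gain}, and \eqref{eq:flips}, we get
\[
\E\sum_te_t\le\big(68\kappa+44\rho-\tfrac12\big)\E Z+4\kappa\tau_m+12mw\le4\kappa\tau_m+12mw .
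\]
Here $\tau_m=\sqrt{wL_m}\le\sqrt{wT_0}$ and $w\le2^{-m}\sqrt{wT_0}$.
As $m$ exceeds a large constant, this is less than half of \eqref{eq:bench}.
We may therefore take $R=\Omega(m\sqrt{wT_0})=\Omega(\sqrt{W\ell'T_0})$.
\qed

\section{Adaptive Adversaries}

\begin{proposition}\label{prop:adaptive}
If valuations may depend on the mechanism's past sales, and policies are evaluated on the realized valuations, then every mechanism has regret $\Omega(T)$, even for $C=W=1$ and $|\Gamma|=2$.
\end{proposition}
\begin{proof}
Use the epochs and policies from the proof of Theorem \ref{thm:lower}(a) with $D=1$.
Give the second user of an epoch value $1/2$ if the mechanism sold to the first user, and value $0$ otherwise.
In the former case, the mechanism earns at most $1/4$ while the two policies average $3/8$, up to $\xi$.
In the latter, it earns $0$ while they average $1/8$, up to $\xi$.
Hence one of the policies leads by at least $(1/8-\xi)\lfloor T/2\rfloor$ in expectation.
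\end{proof}

\end{document}
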